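\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\mM{\mathcal{M}}
\def\SIO{SIO}
\DeclareMathOperator{\dist}{dist}

\title[Singular integral operators on tent spaces via weights]{Singular integral operators on tent spaces via weighted $L^2$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Auscher, Kriegler, Monniaux and Portal on singular integral operators on tent spaces. It rests on one $L^2$ inequality with two weights, both built from the function to which the operator is applied. All exponents $0<p\le2$ are treated together, using only elementary inequalities and the Hardy--Littlewood maximal theorem.
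\end{abstract}

\maketitle

\section{Introduction}

Suppose that $-L$ generates a bounded analytic semigroup on $L^2(\R^n)$. By a theorem of de Simon \cite{dS}, the maximal regularity operator
\[
\mM_Lf(t)=\int_0^t Le^{-(t-s)L}f(s)\,ds
\]
is bounded on $L^2(\R^{n+1}_+)$, where $\R^{n+1}_+=\R_+\times\R^n$. When $L$ has rough coefficients, the semigroup need not act on $L^p(\R^n)$, and one looks instead for estimates in the tent spaces of Coifman, Meyer and Stein \cite{CMS}. For an integer $m\ge1$ and $\beta\in\R$, put
\[
\A g(x)=\bigg(\int_0^\infty\!\!\int_{B(x,t^{1/m})}|g(t,y)|^2\,t^{\beta-\frac nm}\,dy\,dt\bigg)^{1/2}.
\]
For $0<p<\infty$, the space $T^{p,2,m}(t^\beta dtdy)$ consists of the locally square integrable functions $g$ whose quasi-norm $\|\A g\|_p$ is finite.

Tent space bounds for $\mM_L$ were obtained in \cite{AMP} from off-diagonal estimates for the semigroup. Auscher, Kriegler, Monniaux and Portal \cite{AKMP} then placed $\mM_L$ in a class $\SIO^+_{m,q,M}$ of operators whose kernels have $L^q-L^2$ decay of order $M$. Their main result reads as follows.

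\begin{theorem}[{\cite[Theorem 3.1]{AKMP}}]\label{thm:akmp}
Let $T\in\SIO^+_{m,q,M}$ with $1\le q\le2$ and $M>\frac n{2m}$, and let $\beta<1$. Set
\[
p_M=\frac{2n}{n+2mM},\qquad p_c=\frac{4n}{2n+m(1-\beta)q'},\qquad \tilde p_c=\frac{2n}{\frac{2n}q+m(1-\beta)}.
\]
Then $T$ has a bounded extension to $T^{p,2,m}(t^\beta dtdy)$
\begin{enumerate}
\item for $p_c<p\le2$, if $q'\le\frac{2n}{m(1-\beta)}$;
\item for $\max(p_M,\tilde p_c)<p\le2$, if $q'>\frac{2n}{m(1-\beta)}$.
\end{enumerate}
\end{theorem}

The class must be understood with a correction due to Auscher and Hou \cite{AH}: the kernel has to represent the operator on sets separated in space, as well as in time. The proof in \cite{AKMP} uses this property, and the theorem is false without it; see Remark \ref{rem:def}.

The original argument starts from a weighted version of de Simon's theorem. It then uses the atomic decomposition, a lemma for extending operators from atoms, and interpolation of tent spaces. In case (1) it also needs Stein interpolation of an analytic family. Auscher and Hou \cite{AH} streamlined the theory and, by a further extrapolation argument, replaced $p_c$ by $\tilde p_c$.

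The closest work to ours is the recent paper of Auscher, Hou, Lorist and Ros\'en \cite{AHLR}, which dispenses with atoms and with the restriction $M>\frac n{2m}$. They dominate $\langle Tf,g\rangle$ by a local term and a series of forms involving model operators of Hardy type. They then bound the model operators on tent spaces, with control of the growth of their norms, and reach $p<1$ by a power rule. Their theory covers many more operators and spaces than we do. Theorem \ref{thm:main} below includes both improvements of Theorem \ref{thm:akmp} just mentioned, and we claim no novelty for its range of exponents.

What we offer is a simpler proof. Given $f$ with $\|\A f\|_p=1$, we write down two weights $U$ and $V$ on $\R^{n+1}_+$ and show that
\[
\|\A(Tf)\|_p\lesssim\|Tf/V\|_{L^2(t^\beta dtdy)}\lesssim\|f/U\|_{L^2(t^\beta dtdy)}\lesssim1.
\]
The outer inequalities do not involve $T$. The middle one comes down to a geometric series and a Beta integral, whose convergence gives the conditions on the exponents. No operator is estimated directly in a tent space norm. The proof therefore needs no atoms, interpolation, duality, change of aperture or vector-valued maximal inequality, and it does not distinguish between $p\le1$ and $p>1$.

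Several ingredients are borrowed. Building a weight from the function under study is Rubio de Francia's idea \cite{RdF}. It was applied on tent spaces in \cite{APr,MP}, to operators acting on each time slice separately. The first part of Lemma \ref{lem:weights} is a form of the factorization of tent spaces of Cohn and Verbitsky \cite{CV} (see also \cite{Hu}), and we prove what we need of it. The dyadic splitting of $T$ is of a standard kind, also used in \cite{AHLR}. Our contribution is the observation that the factorization can be made to satisfy the local bound \eqref{eq:Lq}, which turns $L^q-L^2$ decay into a weighted $L^2$ estimate.

Section \ref{sec:sio} contains the definitions and Section \ref{sec:main} the proof. The other general boundedness results of \cite{AKMP} follow at the end of Section \ref{sec:main} and in Section \ref{sec:dual}. We return to $\mM_L$ in Section \ref{sec:max}.

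\section{Singular integral operators}\label{sec:sio}

\subsection{Kernels and operators}

We write $f(t)=f(t,\cdot)$, and $\|\cdot\|_q$ for the (quasi-)norm of $L^q(\R^n)$. Let $L^2_\beta=L^2(\R^{n+1}_+,t^\beta dtdy)$, and let $L^2_c$ be the space of square integrable functions with compact support in $\R^{n+1}_+$. By dominated convergence, $L^2_c$ is dense in $T^{p,2,m}(t^\beta dtdy)$ for $p<\infty$. A \emph{compact rectangle} is a product of compact subsets of $\R_+$ and $\R^n$. Throughout,
\[
\theta(q)=\frac nm\Big(\frac1q-\frac12\Big),\qquad 0<q\le\infty.
\]

\begin{definition}\label{def:sio}
Let $1\le q\le\infty$ and $M>|\theta(q)|$. A bounded operator $T$ on $L^2(\R^{n+1}_+)$ belongs to $\SIO^\pm_{m,q,M}$ if there is a strongly measurable family of operators $K(t,s)$ on $L^2(\R^n)$ with the following properties.
\begin{enumerate}
\item $\|K(t,s)\|\lesssim|t-s|^{-1}$, and $K(t,s)=0$ when $\pm(t-s)<0$.
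\item For all Borel sets $E,F\subset\R^n$, all $t\ne s$ and all $\varphi\in L^2(\R^n)$,
\begin{equation}\label{eq:decay}
\|1_FK(t,s)1_E\varphi\|_{\max(q,2)}\lesssim|t-s|^{-1-|\theta(q)|}\Big(1+\frac{\dist(E,F)^m}{|t-s|}\Big)^{-M}\|1_E\varphi\|_{\min(q,2)}.
\end{equation}
\item If $f\in L^2_c$ is supported in a compact rectangle $I\times E$, then
\begin{equation}\label{eq:rep}
Tf(t,y)=\int_0^\infty\big(K(t,s)f(s)\big)(y)\,ds\qquad\text{for a.e. }(t,y)\notin I\times E.
\end{equation}
\end{enumerate}
\end{definition}

The order $M=\infty$ stands for all finite orders, so we may take $M$ finite. The integral in \eqref{eq:rep} converges in $L^2(J\times F)$ for every compact rectangle $J\times F$ disjoint from $I\times E$. Indeed, for $t\in J$ and $s\in I$, property (1), \eqref{eq:decay} and H\"older's inequality give
\begin{equation}\label{eq:conv}
\|1_FK(t,s)1_E\|_{2\to2}\lesssim
\begin{cases}
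\dist(I,J)^{-1}&\text{if }I\cap J=\emptyset,\\
C_{E,F}\,|t-s|^{M-|\theta(q)|-1}&\text{if }E\cap F=\emptyset,
\end{cases}
\end{equation}
and both bounds are locally integrable in $t-s$. Thus (3) says that
\[
\langle Tf,g\rangle=\iint\langle K(t,s)f(s),g(t)\rangle\,ds\,dt
\]
whenever $f$ and $g$ are supported in disjoint compact rectangles. In particular, $T\in\SIO^\pm_{m,q,M}$ implies $T^*\in\SIO^\mp_{m,q',M}$, with kernel $K(s,t)^*$.

\begin{remark}\label{rem:def}
Property (3) is the form adopted in \cite{AH}. In \cite{AKMP}, \eqref{eq:rep} is assumed only for $t\notin I$, and the rest is asserted in Lemma 2.3 of that paper. The weaker assumption is not enough. Let $p<2$, $\varphi=1_{B(0,1)}$ and $\psi(y)=(1+|y|)^{-n/p}$. The operator $Tf(t)=\langle f(t),\varphi\rangle\psi$ is bounded on $L^2$ and satisfies the weaker assumption with $K=0$. Yet $f(t,y)=1_{[1,2]}(t)\varphi(y)$ gives $\A(Tf)\gtrsim\psi\notin L^p$.

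The correction discards only terms of this kind, which the kernel does not see. Let $T$ satisfy the weaker definition, and put $\Lambda_N=\sum_\Delta1_\Delta T1_\Delta$, where $\Delta$ runs over the time intervals $(i2^{-N},(i+1)2^{-N}]$, $i\ge0$. Since $\|\Lambda_N\|\le\|T\|$, a subsequence has a weak limit $\Lambda$, and $\Lambda$ commutes with multiplication by bounded functions of $t$. For $f,g$ supported in disjoint compact rectangles, $\langle(T-\Lambda_N)f,g\rangle$ is the integral of $\langle K(t,s)f(s),g(t)\rangle$ over the pairs $(t,s)$ lying in different intervals. By \eqref{eq:conv} and dominated convergence, $T-\Lambda$ satisfies Definition \ref{def:sio} with the same kernel $K$.
\end{remark}

\subsection{Dyadic setup}

Let $\D_k$, $k\in\Z$, be the set of dyadic cubes of side length $2^k$. We write $\ell(R)$ for the side length of $R$, $\widehat R$ for its parent, and $\lambda R$ for its concentric dilate. The shell $S_R=3\widehat R\setminus3R$ lies in $7R$, at distance at least $\ell(R)$ from $R$. For every dyadic cube $Q$ we have the disjoint union
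\begin{equation}\label{eq:shells}
\R^n=3Q\cup\bigcup_{R\supseteq Q}S_R\qquad(R\text{ dyadic}).
\end{equation}
For $Q\in\D_k$, put
\[
I_k=(2^{(k-1)m},2^{km}],\qquad W_Q=I_k\times Q,\qquad W_Q^*=(I_{k-1}\cup I_k)\times3Q.
\]
The boxes $W_Q$ partition $\R^{n+1}_+$, and the boxes $W_Q^*$ have bounded overlap. For each $j$, the cubes $7R$ with $R\in\D_j$ have overlap $7^n$.

\section{Role of $L^q-L^2$ decay}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $T\in\SIO^+_{m,q,M}$ with $1\le q\le2$. Let $0<p\le2$ and $\beta<1$, and assume that
\begin{equation}\label{eq:hyp}
M>\theta(p)\qquad\text{and}\qquad\theta(p)-\theta(q)<\frac{1-\beta}2.
\end{equation}
Then $T$ has a bounded extension from $L^2_c$ to $T^{p,2,m}(t^\beta dtdy)$.
\end{theorem}

This contains Theorem \ref{thm:akmp}. The condition $M>\theta(q)$ in Definition \ref{def:sio} holds as soon as $M>\frac n{2m}=\theta(1)$. The two inequalities in \eqref{eq:hyp} mean $p>p_M$ and $p>\tilde p_c$, which gives case (2). In case (1), the number $b=\frac{m(1-\beta)}{2n}$ satisfies $bq'\le1$. Hence $p_c\ge1>p_M$ and
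\[
\frac1{\tilde p_c}-\frac1{p_c}=\Big(\frac12-\frac1{q'}\Big)(1-bq')\ge0,
\]
so $p>p_c$ implies \eqref{eq:hyp}.

The hypotheses of Theorem \ref{thm:main} allow us to fix $\gamma$ with
\begin{equation}\label{eq:gamma}
\max\big(\theta(p),\theta(q)\big)<\gamma<\min\Big(M,\ \theta(q)+\frac{1-\beta}2\Big).
\end{equation}
The theorem is then a consequence of two lemmas. The first does not involve $T$, and the second is an estimate in $L^2$.

\begin{lemma}\label{lem:weights}
Let $0<p\le2$, $1\le q\le2$, $\beta\in\R$ and $\gamma>\max(\theta(p),\theta(q))$. Let $f\in L^2_c$ with $\|\A f\|_p=1$. There are functions $h$ and $V>0$ on $\R^{n+1}_+$, and numbers $a_R>0$ indexed by the dyadic cubes, with the following properties.
\begin{enumerate}
\item $\|h\|_{L^2_\beta}\lesssim1$, and $\|\A g\|_p\lesssim\|g/V\|_{L^2_\beta}$ for all measurable $g$.
\item If $t\le\ell(R)^m$, then $V(t)\ge a_R$ on $7R$, and for Borel sets $E\subset7R$ and $\nu\in\{q,2\}$,
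\begin{equation}\label{eq:Lq}
\|1_Ef(t)\|_\nu\lesssim a_R\,t^{\theta(\nu)}\Big(\frac{\ell(R)^m}t\Big)^\gamma\|1_Eh(t)\|_2.
\end{equation}
\end{enumerate}
The implicit constants do not depend on $f$.
\end{lemma}

\begin{lemma}\label{lem:L2}
Let $T$ be as in Theorem \ref{thm:main}, $\gamma$ as in \eqref{eq:gamma}, and $f,h,V$ as in Lemma \ref{lem:weights}. Then $\|Tf/V\|_{L^2_\beta}\lesssim\|h\|_{L^2_\beta}$.
\end{lemma}

Together they give $\|\A(Tf)\|_p\lesssim1$ for all $f\in L^2_c$ with $\|\A f\|_p=1$, and the theorem follows by density.

\begin{proof}[Proof of Lemma \ref{lem:weights}]
Define $\sigma\in(0,\infty]$ by $\frac1p=\frac12+\frac1\sigma$, and put $r=\frac n{m\gamma}$. The assumption $\gamma>\theta(p)$ means that $r<\sigma$. Since $(\A f)^{1-p/2}$ has norm $1$ in $L^\sigma$, we can choose an everywhere positive function $u\ge(\A f)^{1-p/2}$ with $\|u\|_\sigma\le2$. (If $p=2$, take $u=1$.) Write
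\[
\langle u\rangle_P=\Big(\frac1{|P|}\int_Pu^r\Big)^{1/r},\qquad v(x)=\sup\{\langle u\rangle_P:\ P\text{ a cube containing }x\}.
\]
The Hardy--Littlewood maximal theorem in $L^{\sigma/r}$ gives $\|v\|_\sigma\lesssim1$. We set
\[
U(t,y)=\langle u\rangle_{B(y,t^{1/m})},\qquad h=\frac fU,\qquad V(t,y)=\inf_{B(y,t^{1/m})}v,\qquad a_R=\langle u\rangle_{9R}.
\]
The balls are open, so $V$ is upper semicontinuous and hence measurable.

(1) By Jensen's inequality, $U(t,y)^{-2}$ is at most the mean of $u^{-2}$ over $B(y,t^{1/m})$. Fubini's theorem therefore gives
\[
\|h\|_{L^2_\beta}^2\lesssim\int_{\R^n}(\A f)^2u^{-2}\le\int_{\R^n}(\A f)^p=1.
\]
Next, $V(t,y)\le v(x)$ whenever $|x-y|<t^{1/m}$, so $\A g\le v\,\A(g/V)$. By H\"older's inequality and Fubini's theorem,
\[
\|\A g\|_p\le\|v\|_\sigma\|\A(g/V)\|_2\lesssim\|g/V\|_{L^2_\beta}.
\]

(2) If $t\le\ell(R)^m$ and $y\in7R$, then $B(y,t^{1/m})\subset9R$. As $v\ge a_R$ on $9R$, we get $V(t,y)\ge a_R$. The same inclusion shows that $U(t)^r=\chi_t*(1_{9R}u^r)$ on $7R$, where $\chi_t$ is the indicator function of $B(0,t^{1/m})$ divided by its measure. Define $\rho$ by $\frac1\nu=\frac12+\frac1\rho$. Then $\frac n{m\rho}=\theta(\nu)<\gamma$, so $r<\rho\le\infty$, and Young's inequality yields
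\[
\|1_{7R}U(t)\|_\rho\le\|\chi_t\|_{\rho/r}^{1/r}\,\|1_{9R}u\|_r\eqsim t^{\theta(\nu)-\gamma}\,\ell(R)^{m\gamma}a_R.
\]
H\"older's inequality applied to $f(t)=U(t)h(t)$ now gives \eqref{eq:Lq}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L2}]
Write $\theta=\theta(q)$.

\emph{Step 1: a local estimate.} On $W_Q^*$ we have $t\eqsim\ell(Q)^m$ and $V\ge a_Q$. Let $X$ be $W_Q$ or $W_Q^*$. The boundedness of $T$ on $L^2$ and \eqref{eq:Lq} with $\nu=2$ give
\begin{equation}\label{eq:local}
\big\|V^{-1}1_{W_Q^*}T(1_Xf)\big\|_{L^2_\beta}\lesssim a_Q^{-1}\|1_Xf\|_{L^2_\beta}\lesssim\|1_Xh\|_{L^2_\beta}.
\end{equation}

\emph{Step 2: a kernel estimate.} Let $s\ne t$, let $k$ be such that $\max(s,t)\in I_k$, and let $j\ge k$. For each $R\in\D_j$, let $E_R,F_R\subset7R$ be Borel sets at distance at least $d\ge0$. Put $\omega=|t-s|^{-1-\theta}(1+d^m/|t-s|)^{-M}$. Using the bounded overlap of the cubes $7R$, the bound $V(t)\ge a_R$ on $F_R$, \eqref{eq:decay}, and then \eqref{eq:Lq} with $\nu=q$, we obtain
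\begin{align*}
\Big\|V(t)^{-1}\sum_{R\in\D_j}1_{F_R}K(t,s)1_{E_R}f(s)\Big\|_2
&\lesssim\omega\Big(\sum_{R\in\D_j}a_R^{-2}\|1_{E_R}f(s)\|_q^2\Big)^{1/2}\\
&\lesssim\omega\,s^{\theta-\gamma}\,2^{jm\gamma}\,\|h(s)\|_2.
\end{align*}
We compare this with the function
\[
\kappa(t,s)=|t-s|^{M-\theta-1}\max(s,t)^{\gamma-M}s^{\theta-\gamma},
\]
which is homogeneous of degree $-1$. Since $\max(s,t)\eqsim2^{km}$,
\begin{equation}\label{eq:kernel}
\omega\,s^{\theta-\gamma}2^{jm\gamma}\lesssim
\begin{cases}
\kappa(t,s)&\text{if }j=k\text{ and }\min(s,t)\le2^{(k-2)m},\\
2^{-(j-k)m(M-\gamma)}\kappa(t,s)&\text{if }d=2^j.
\end{cases}
\end{equation}
In the first case we used $|t-s|\eqsim\max(s,t)$. The bounds in the second case are summable over $j\ge k$, because $\gamma<M$.

\emph{Step 3: conclusion.} Fix $Q\in\D_k$. By \eqref{eq:shells}, the half-space is the disjoint union of the sets
\begin{equation}\label{eq:pieces}
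W_Q^*,\qquad(0,2^{(k-2)m}]\times3Q,\qquad(2^{km},\infty)\times3Q,\qquad\R_+\times S_R\quad(R\supseteq Q).
\end{equation}
Split $f$ accordingly; only finitely many pieces are non-zero. Each piece except the first is supported in a compact rectangle that misses the interior of $W_Q$, so \eqref{eq:rep} applies to it there. The third piece contributes nothing, as $K(t,s)=0$ for $s>t$. Summing over $Q$, we find
\[
Tf=\sum_Q1_{W_Q}T(1_{W_Q^*}f)+G,
\]
where, for almost every $t\in I_k$,
\[
G(t)=\int_0^{2^{(k-2)m}}\sum_{Q\in\D_k}1_QK(t,s)1_{3Q}f(s)\,ds+\sum_{j\ge k}\int_0^t\sum_{R\in\D_j}1_RK(t,s)1_{S_R}f(s)\,ds.
\]
The sum of the local terms satisfies the required bound, by \eqref{eq:local} and the bounded overlap of the boxes $W_Q^*$. The two terms of $G$ fall under the two cases of \eqref{eq:kernel}, so Minkowski's inequality gives
\[
\|G(t)/V(t)\|_2\lesssim\int_0^t\kappa(t,s)\|h(s)\|_2\,ds=\int_0^1\kappa(1,\lambda)\|h(\lambda t)\|_2\,d\lambda.
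\]
The norm of $t\mapsto\|h(\lambda t)\|_2$ in $L^2(\R_+,t^\beta dt)$ is $\lambda^{-\frac{1+\beta}2}\|h\|_{L^2_\beta}$. By Minkowski's inequality again,
\[
\|G/V\|_{L^2_\beta}\lesssim\|h\|_{L^2_\beta}\int_0^1(1-\lambda)^{M-\theta-1}\lambda^{\theta-\gamma-\frac{1+\beta}2}\,d\lambda.
\]
The integral converges because $M>\theta$ and $\gamma<\theta+\frac{1-\beta}2$.
\end{proof}

This completes the proof of Theorems \ref{thm:main} and \ref{thm:akmp}. Steps 1 and 2 did not use the sign of $t-s$, so they also serve for $\SIO^-$. The next statement contains \cite[Proposition 3.7]{AKMP}.

\begin{proposition}\label{prop:minus}
Let $T\in\SIO^-_{m,q,M}$ with $1\le q\le2$. Let $0<p\le2$, $\beta>-1$ and $M>\theta(p)$. Then $T$ has a bounded extension from $L^2_c$ to $T^{p,2,m}(t^\beta dtdy)$.
\end{proposition}

\begin{proof}
Choose $\gamma$ with $\max(\theta(p),\theta(q))<\gamma<M$, write $\theta=\theta(q)$, and take $f,h,V$ as in Lemma \ref{lem:weights}. It suffices to show that $\|Tf/V\|_{L^2_\beta}\lesssim\|h\|_{L^2_\beta}$.

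This time we write $f$ as the finite sum $\sum_Q1_{W_Q}f$ and split the output $T(1_{W_Q}f)$ according to \eqref{eq:pieces}. The representation \eqref{eq:rep} holds on all these sets but the first, and gives zero on the third. Hence $Tf=\sum_Q1_{W_Q^*}T(1_{W_Q}f)+G$, where
\begin{align*}
G(t)=\sum_{k\in\Z}\int_{I_k\cap(t,\infty)}\Big(&1_{\{t\le2^{(k-2)m}\}}\sum_{Q\in\D_k}1_{3Q}K(t,s)1_Qf(s)\\
&+\sum_{j\ge k}\sum_{R\in\D_j}1_{S_R}K(t,s)1_Rf(s)\Big)\,ds.
\end{align*}
The local terms are handled by \eqref{eq:local} and bounded overlap. Step 2 gives $\|G(t)/V(t)\|_2\lesssim\int_t^\infty\kappa(t,s)\|h(s)\|_2\,ds$, and so, as before,
\[
\|G/V\|_{L^2_\beta}\lesssim\|h\|_{L^2_\beta}\int_1^\infty(\lambda-1)^{M-\theta-1}\lambda^{\theta-M-\frac{1+\beta}2}\,d\lambda.
\]
The integral converges because $M>\theta$ and $\beta>-1$.
\end{proof}

\section{Role of $L^2-L^q$ decay}\label{sec:dual}

Let $T^{\infty,2,m}(t^\beta dtdy)$ be the space defined by the norm
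\[
\sup_{x\in\R^n,\ r>0}\bigg(r^{-n}\int_0^{r^m}\!\!\int_{B(x,r)}|g(t,y)|^2\,t^\beta\,dy\,dt\bigg)^{1/2}.
\]
For $1<p\le\infty$, the pairing $\iint f\bar g\,dtdy$ identifies $T^{p,2,m}(t^\beta dtdy)$ with the dual of $T^{p',2,m}(t^{-\beta}dtdy)$, with equivalent norms. This is the duality theorem of \cite{CMS} after the substitution $t\mapsto t^m$. It is used only in this section.

\begin{theorem}\label{thm:dual}
Let $2\le p,q\le\infty$ and $M>\max(\theta(p'),\theta(q'))$. Then $T$ has a bounded extension from $L^2_c$ to $T^{p,2,m}(t^\beta dtdy)$ in each of the following cases.
\begin{enumerate}
\item $T\in\SIO^+_{m,q,M}$ and $\beta<1$.
\item $T\in\SIO^-_{m,q,M}$, $\beta>-1$ and $\frac nm\big(\frac1q-\frac1p\big)<\frac{1+\beta}2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $T^*\in\SIO^\mp_{m,q',M}$ and $\theta(p')-\theta(q')=\frac nm\big(\frac1q-\frac1p\big)$. So $T^*$ extends boundedly to $T^{p',2,m}(t^{-\beta}dtdy)$, by Proposition \ref{prop:minus} in case (1) and by Theorem \ref{thm:main} in case (2). The adjoint of this extension agrees with $T$ on $L^2_c$.
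\end{proof}

The condition on $M$ holds for all such $p$ and $q$ when $M>\frac n{2m}$. We thus recover Proposition 4.2 and Theorem 4.1 of \cite{AKMP}. In the latter, the exponents are to be read with $1+\beta$ in place of $1-\beta$, since duality changes the sign of $\beta$.

\section{Maximal regularity operators}\label{sec:max}

It remains to check that the motivating example has the representation required in Definition \ref{def:sio}.

\begin{proposition}
Let $-L$ generate a bounded analytic semigroup on $L^2(\R^n)$. Suppose that $K(t,s)=1_{\{s<t\}}Le^{-(t-s)L}$ satisfies \eqref{eq:decay} for some $1\le q\le\infty$ and $M>|\theta(q)|$. Then $\mM_L\in\SIO^+_{m,q,M}$.
\end{proposition}

\begin{proof}
Analyticity gives $\|K(t,s)\|\lesssim|t-s|^{-1}$, and $\mM_L$ is bounded on $L^2$ by \cite{dS}. Let $I\times E$ and $J\times F$ be disjoint compact rectangles, and let $f\in L^2_c$ be supported in the first. As $\varepsilon\to0$, the functions $e^{-\varepsilon L}f\in L^2(\R_+;D(L))$ tend to $f$ in $L^2$, and
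\[
1_F\,\mM_L(e^{-\varepsilon L}f)(t)=\int_0^t1_FK(t+\varepsilon,s)1_Ef(s)\,ds.
\]
Since \eqref{eq:decay} remains true when $M$ is lowered, we may use it with $M\le1+|\theta(q)|$. Then the bounds \eqref{eq:conv} hold for $K(t+\varepsilon,s)$, $s<t$, uniformly in $\varepsilon$. Dominated convergence gives \eqref{eq:rep} on $J\times F$.
\end{proof}

For example, if $L=-\Delta$, then \eqref{eq:decay} holds with $m=2$ and every $M$, both for $q=1$ and for $q=\infty$. Theorems \ref{thm:main} and \ref{thm:dual} then show that $\mM_L$ is bounded on $T^{p,2,2}(dtdy)$ for $\frac n{n+1}<p\le\infty$, which is the range found in \cite{AKMP}.

\end{document}
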